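\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{entry}{\textbf{Entry (K.2)}}
\numberwithin{equation}{section}

\let\eps\varepsilon
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[An exact form of the (K.2) supercongruence]
{An exact form of the (K.2) supercongruence of Van Hamme}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We replace Van Hamme's supercongruence (K.2) by a $p$-adic identity, valid for all odd primes $p$ and all truncations at $(mp-1)/2$ with $m$ odd. The error term is a value of one power series, which interpolates the partial sums of Zeilberger's series for $\zeta(2)$. This proves Swisher's conjecture (K.3), shows that its modulus $p^{4r}$ is exact unless $p$ is a Wolstenholme prime, and settles conjectures of Z.-W. Sun and of Li and Wang. The same argument proves the supercongruence modulo $p^{8r}$ that Osburn and Zudilin conjectured for Gourevich's series for $1/\pi^3$.
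\end{abstract}

\maketitle

\section{Introduction}

One of the formulas for $1/\pi$ in Ramanujan's 1914 paper \cite{rama} reads
\begin{equation}\label{ram}
\sum_{n=0}^{\infty}(42n+5)\,u(n)=\frac{16}{\pi},
\qquad u(n):=\frac{(\frac12)_n^3}{n!^3\,64^n},
\end{equation}
where $(a)_n=a(a+1)\dotsb(a+n-1)$. Let $S(N)$ be the sum of the terms with $0\le n\le N$. In this paper $p$ is always an odd prime, $v$ is the $p$-adic valuation and $\eps:=(-1)^{(p-1)/2}$. Van Hamme attached the following congruence to \eqref{ram}.

\begin{entry}[{Van Hamme \cite{vh}}]
For every odd prime $p$,
\[
S\Bigl(\frac{p-1}2\Bigr)\equiv 5\eps p\pmod{p^4}.
\]
\end{entry}

Osburn and Zudilin \cite{oz} proved (K.2) with a Wilf--Zeilberger (WZ) pair of Guillera, and so completed Van Hamme's list. Several refinements have been proposed. Sun \cite[Section~5]{sun} conjectured that
\begin{align}
S(p-1)&\equiv 5\eps p-p^3E_{p-3}\pmod{p^4}\qquad(p>3),\label{hm}\\
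(\eps p)^{-r}S\Bigl(\frac{p^r-1}2\Bigr)&\equiv 5-\frac34\,pH_{p-1}\pmod{p^5}\qquad(r\ge1),\label{sun}
\end{align}
where $E_n$ and $H_n$ are the Euler and harmonic numbers. Swisher's conjecture (K.3) \cite{swisher} is that
\begin{equation}\label{K3}
S\Bigl(\frac{p^r-1}2\Bigr)\equiv\eps p\,S\Bigl(\frac{p^{r-1}-1}2\Bigr)\pmod{p^{4r}}\qquad(r\ge1).
\end{equation}
Hu and Mao \cite{hm} proved \eqref{hm}. Very recently, Li and Wang \cite{lw} found a $q$-analogue of (K.2) and deduced that $S(\frac{p^r-1}2)\equiv5(\eps p)^r\pmod{p^{r+3}}$. They record \eqref{K3} as open and add two conjectures on $S(p^r-1)$. We know of no earlier proof of \eqref{sun}.

All these statements are consequences of one identity. It involves the partial sums
\[
Z(k):=\sum_{j=1}^k\frac{21j-8}{j^3\binom{2j}{j}^3}
\]
of Zeilberger's series for $\zeta(2)$ \cite{zeil}, the Kubota--Leopoldt values $\zeta_p(j):=L_p(j,\omega^{1-j})$, and the function
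\[
w(j):=\min_{i\ge j}v(p^i/i!),
\]
which is nondecreasing and tends to infinity.

\begin{theorem}\label{main}
There is a unique power series $\Phi_p(x)=\sum_{j\ge1}\phi_jx^j\in\Zp[[x]]$ with $v(\phi_j)\ge w(j+2)$ such that
\begin{equation}\label{int3}
\Phi_p(k)=\binom{2k}{k}^3\bigl(p^2Z(pk)-Z(k)\bigr)\qquad(k=0,1,2,\dots).
\end{equation}
For every odd $m\ge1$ we have
\begin{equation}\label{id3}
S\Bigl(\frac{mp-1}2\Bigr)-\eps p\,S\Bigl(\frac{m-1}2\Bigr)
=\frac{\eps pm^3}{4}\,u\Bigl(\frac{m-1}2\Bigr)\,\Phi_p\Bigl(\frac m2\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{exp3}
\Phi_p(x)=6\zeta_p(3)p^3x+54\zeta_p(5)p^5x^3+18\zeta_p(3)^2p^6x^4+O(x^5).
\end{equation}
\end{theorem}

Below, $B_n$ denotes the $n$th Bernoulli number.

\begin{corollary}\label{cor1}
Let $m\ge1$ be odd, put $M=mp$, and let $\Delta$ be the left side of \eqref{id3}. Then
\[
v(\Delta)\ge4v(M)+3v\Bigl(\binom{m-1}{(m-1)/2}\Bigr),
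\]
with equality if and only if $p=3$ or $p\nmid B_{p-3}$. For $p\ge11$,
\[
\frac{\eps\Delta}{u(\frac{m-1}2)}\equiv\frac34\zeta_p(3)M^4+\frac{27}{16}\zeta_p(5)M^6+\frac9{32}\zeta_p(3)^2M^7\pmod{M^8\Zp}.
\]
The conjectures \eqref{sun} and \eqref{K3} hold for all odd $p$ and all $r\ge1$.
\end{corollary}

\begin{corollary}\label{cor2}
For $p>3$ and $N\ge1$,
\[
\frac{S(pN-1)-\eps p\,S(N-1)}{(pN)^3u(N)}\equiv-512E_{p-3}\pmod p.
\]
In particular, Conjectures \textup{5.3} and \textup{5.1} of \cite{lw} are true: for $r\ge1$,
\begin{align*}
S(p^r-1)&\equiv\eps p\,S(p^{r-1}-1)-p^{3r}E_{p-3}\pmod{p^{3r+1}},\\
S(p^r-1)&\equiv5(\eps p)^r-\eps^{r-1}p^{r+2}E_{p-3}\pmod{p^{r+3}}.
\end{align*}
\end{corollary}

At the end of \cite{oz} one finds a companion of \eqref{K3}, there called monstrous. It concerns Gourevich's series for $1/\pi^3$, whose evaluation has since been proved by Au \cite{au}. Put $\tilde u(n):=(\frac12)_n^7/(n!^7\,64^n)$ and
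\begin{align*}
\tilde S(N)&:=\sum_{n=0}^N(168n^3+76n^2+14n+1)\,\tilde u(n),\\
\tilde Z(k)&:=\sum_{j=1}^k\frac{(21j^3-22j^2+8j-1)\,256^j}{j^7\binom{2j}{j}^7}.
\end{align*}

\begin{theorem}\label{main2}
There is a unique power series $\tilde\Phi_p(x)=\sum_{j\ge1}\tilde\phi_jx^j\in\Zp[[x]]$ with $v(\tilde\phi_j)\ge w(j+4)$ such that
\begin{equation}\label{int5}
\tilde\Phi_p(k)=256^{-k}\binom{2k}{k}^7\bigl(p^4\tilde Z(pk)-\tilde Z(k)\bigr)\qquad(k=0,1,2,\dots).
\end{equation}
We have $\tilde\phi_1=\frac{93}2\zeta_p(5)p^5$ and, for every odd $m\ge1$,
\begin{equation}\label{id5}
\tilde S\Bigl(\frac{mp-1}2\Bigr)-\eps p^3\tilde S\Bigl(\frac{m-1}2\Bigr)
=\frac{\eps p^3m^7}{16}\,\tilde u\Bigl(\frac{m-1}2\Bigr)\,\tilde\Phi_p\Bigl(\frac m2\Bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor3}
Let $\tilde\Delta$ be the left side of \eqref{id5}. If $p\ne5$, then
\[
v(\tilde\Delta)\ge8v(mp)+7v\Bigl(\binom{m-1}{(m-1)/2}\Bigr).
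\]
For $p\ge7$, equality holds if and only if $p\ne31$ and $p\nmid B_{p-5}$. For $p=5$, the valuation is exactly one less than the right side. In particular, as conjectured in \cite{oz},
\[
\tilde S\Bigl(\frac{p^r-1}2\Bigr)\equiv\eps p^3\tilde S\Bigl(\frac{p^{r-1}-1}2\Bigr)\pmod{p^{8r}}
\]
for all $r\ge1$ and $p\ne5$, and for $p=5$ this holds modulo $p^{8r-1}$.
\end{corollary}

Identities of this shape, for truncations at $pN-1$, were predicted heuristically by Guillera \cite{gheur}. Our proof rewrites each truncated sum as a terminating well-poised series at $-1$; a series of this kind was used for \eqref{ram} in \cite{gbil}. The WZ pairs that do this come from the summations of Gauss and Dougall, as in Au's method of seeds \cite{au} (see also \cite{gflaw}), and we claim no novelty for them. We then reduce modulo telescoping terms, in the manner of Dwork's cohomology, and use Taylor expansions of the $p$-adic gamma function, as Long and Ramakrishna \cite{lr} do. The key step is Lemma~\ref{key}, which shows that the reduction leaves no remainder.

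Section~\ref{s2} contains the proofs of the two theorems and Section~\ref{s3} those of the corollaries. Some remaining questions are discussed in Section~\ref{s4}.

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{s2}

We treat the two theorems together. Let $d=3$ for Theorem~\ref{main} and $d=5$ for Theorem~\ref{main2}, and drop the tildes. Let $q(n)$ be $42n+5$ or $168n^3+76n^2+14n+1$, respectively. We abbreviate
\[
n=x+\tfrac12,\qquad X=px,\qquad Y=py,\qquad h=\tfrac{p-1}2.
\]
For $d=3$, put
\begin{gather*}
P(x,y)=C\,\frac{\Gamma(1+x+y)^2\,\Gamma(1+x-y)^2\,\Gamma(1+x)^2}{\Gamma(1+2x+y)\,\Gamma(1+2x-y)\,\Gamma(1+2x)},\\
a=(y+1+x)^2(y-2x),\qquad b=(y-x)^2(y+1+2x),\\
D=2(2x+1)\bigl((2x+1)^2-y^2\bigr)\bigl((2x+2)^2-y^2\bigr),\\
\rho=(x+1)\bigl((x+1)^2-y^2\bigr)^2/D,\qquad
\nu(y)=(3x+1)y^2-(21x+13)(x+1)^2.
\end{gather*}
For $d=5$, put
\begin{gather*}
P(x,y)=C\,256^x\,\frac{\Gamma(1+x+y)^5\,\Gamma(1+x-y)^5\,\Gamma(1+x)^4}{\Gamma(1+2x+2y)\,\Gamma(1+2x-2y)\,\Gamma(1+2x)^5},\\
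a=(y+1+x)^4(y+\tfrac12-x),\qquad b=(y-x)^4(y+\tfrac12+x),\\
D=64n^5(x+1)(n^2-y^2),\qquad \rho=\bigl((x+1)^2-y^2\bigr)^4/D,\\
\nu(y)=-y^4+(6n^2+4n+\tfrac12)y^2-\tfrac1{16}(2n+1)q(n).
\end{gather*}
The constant $C$ is fixed by $P(\frac12,0)=2^{3-2d}$. In both cases
\begin{equation}\label{quot}
\frac{P(x,y+1)}{P(x,y)}=-\frac ab,\qquad\frac{P(x+1,y)}{P(x,y)}=\rho.
\end{equation}
Define $f=(2y+1)/b$, $g=\nu/D$ and
\[
\nabla\theta(x,y)=\theta(x,y)+\frac ab(x,y)\,\theta(x,y+1).
\]
At $y=0$ we have
\begin{equation}\label{zero}
\rho(x,0)=\frac{(x+1)^{2d-3}}{64\,n^{2d-3}},\qquad
g(x,0)=-\frac{q(n)}{2^{d+4}n^{2d-3}}.
\end{equation}
Hence, when $n$ is a positive integer,
\begin{equation}\label{Pzero}
P(x,0)=x^{2d-3}u(n-1)=64\,n^{2d-3}u(n).
\end{equation}

We need four lemmas. The first says that $F=Pf$ and $G=Pg$ form a WZ pair.

\begin{lemma}\label{wz}
We have $\nabla g=f(x,y)-\rho(x,y)f(x+1,y)$. If $x\in\frac12+\mathbb Z_{\ge0}$, then
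\begin{equation}\label{finite}
S(x-\tfrac12)=2^{d-2}\sum_{k\ge0}F(x,k),
\end{equation}
and $P(x,k)=F(x,k)=0$ for integers $k>2x$.
\end{lemma}

\begin{proof}
After clearing denominators, the first assertion becomes
\begin{multline*}
(y-x)^2(2x+3+y)\nu(y)-(y+1+x)^2(2x+2-y)\nu(y+1)\\
=(2y+1)\bigl[2(2x+1)(2x+1-y)(2x+2-y)(2x+2+y)(2x+3+y)\\
-(x+1)(y+1+x)^2(y-x)^2\bigr]
\end{multline*}
for $d=3$, and
\begin{multline*}
(y-x)^4(n+1+y)\nu(y)-(y+1+x)^4(n-y)\nu(y+1)\\
=(2y+1)\bigl[64n^5(x+1)(n-y)(n+1+y)-(y+1+x)^4(y-x)^4\bigr]
\end{multline*}
for $d=5$. In each identity the two sides change sign under $y\mapsto-1-y$, have degree $2d-1$ in $y$, and have the same leading coefficient. For $d=3$ it therefore suffices to compare them at $y=x$ and $y=2x+2$. The common values are
\[
6(2x+1)^2(x+1)^2(x+2)(3x+2)\quad\text{and}\quad-9(x+1)^3(x+2)^2(4x+5).
\]
For $d=5$ it suffices to compare them modulo $(y-x)^4$. With $y=x+t$,
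\[
-\nu(y+1)=(x+1)\bigl(4n^2(4n+1)-4n(2n+1)t+2t^2+4t^3\bigr)+t^4.
\]
Multiplication by $(2n+t)^4$ gives $128n^5(x+1)(n+t)(2n+\frac12+t)$ modulo $t^4$, as required.

By \eqref{quot}, we have shown that
\[
F(x+1,y)-F(x,y)=G(x,y+1)-G(x,y).
\]
Let $x\in\frac12+\mathbb Z_{\ge0}$ and $k\in\mathbb Z_{\ge0}$. The functions $P$, $f$ and $g/\rho$ are regular at $(x,k)$, and $P(x,k)=0$ for $k>2x$. So $F$ and $G=P(x+1,y)\,g/\rho$ are regular there and vanish for large $k$. Summing over $k$ and using \eqref{zero} and \eqref{Pzero}, we find
\[
\sum_kF(x+1,k)-\sum_kF(x,k)=-G(x,0)=2^{2-d}q(n)u(n).
\]
Finally, $\sum_kF(\frac12,k)$ equals $\frac14+\frac94$ for $d=3$ and $\frac18$ for $d=5$. This gives \eqref{finite} by induction.
\end{proof}

We recall some standard facts on Morita's function $\Gamma_p$ \cite[Chapter~VII, \S1]{robert}. For $z\in p\Zp$,
\begin{gather}
\Gamma_p(z+p)=-\Gamma_p(z)\prod_{j=1}^{p-1}(z+j),\qquad\Gamma_p(z)\Gamma_p(-z)=1,\label{gam}\\
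\Gamma_p(z)\equiv1\pmod p,\qquad
\log\Gamma_p(z)=\lambda z-\sum_{j\ge3\ \mathrm{odd}}\frac{\zeta_p(j)}j\,z^j,\label{loggam}
\end{gather}
where $\lambda$ is a constant. The Kummer and von Staudt--Clausen congruences give, for odd $j\ge3$ (see \cite[Chapter~5]{wash}),
\begin{equation}\label{zeta}
\begin{aligned}
&\zeta_p(j)\in\Zp&&\text{if }p-1\nmid j-1,\\
&\zeta_p(j)\equiv B_{p-j}/j\pmod p&&\text{if }p\ge j+2,\\
&v(\zeta_p(j))=-1-v(j-1)&&\text{if }p-1\mid j-1.
\end{aligned}
\end{equation}

Write $P=Cc^x\prod_l\Gamma(1+\alpha_lx+\beta_ly)^{e_l}$, with $c=1$ or $c=256$. Observe that $\sum e_l\alpha_l=\sum e_l\beta_l=0$. For $x,y\in\Zp$ define
\[
\gamma(x,y)=(c^{p-1})^x\prod_l\Gamma_p(\alpha_lX+\beta_lY)^{e_l}.
\]
Then $\gamma(0,y)=1$ by \eqref{gam}. Let $\cH$ be the set of series $\sum_{j\ge0}\theta_j(X,Y)/j!$ in which $\theta_j\in\Zp[X,Y]$ is homogeneous of degree $j$. It is a ring containing $\Zp[[X,Y]]$, and it contains $\exp\theta$ whenever $\theta\in\cH$ has no constant term. If an element of $\cH$ is written in $x$ and $y$, its coefficients of total degree $j$ have valuation at least $w(j)$.

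\begin{lemma}\label{frob}
We have $\gamma\in\cH$ and
\begin{align}
\gamma(x,y+1)\,\frac ab(x,y)&=\gamma(x,y)\prod_{i=0}^{p-1}\frac ab(X,Y+i),\label{gy}\\
\gamma(x+1,y)\,\rho(x,y)&=\gamma(x,y)\prod_{i=0}^{p-1}\rho(X+i,Y).\label{gx}
\end{align}
For $x\in\frac12+\mathbb Z_{\ge0}$ and $k\in\mathbb Z_{\ge0}$,
\begin{equation}\label{Pfrob}
P(px,pk)=\eps p^{2d-3}\gamma(x,k)P(x,k).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{loggam},
\begin{equation}\label{logg}
\log\gamma=\ell X-\sum_{j\ge3\ \mathrm{odd}}\frac{\zeta_p(j)}j\,s_j,\qquad
s_j=\sum_le_l(\alpha_lX+\beta_lY)^j,
\end{equation}
where $\ell=p^{-1}\log c^{p-1}\in\Zp$. We claim that $(j-1)!\,\zeta_p(j)s_j$ has coefficients in $\Zp$. By \eqref{zeta} we may assume $p-1\mid j-1$, and then we need one factor $p$ from $(j-2)!\,s_j$. If $j\ge2p-1$, it comes from $(j-2)!$. If $j=p$, it comes from $s_p\equiv\sum e_l(\alpha_lX^p+\beta_lY^p)=0\pmod p$. Thus $\log\gamma\in\cH$, and so $\gamma\in\cH$.

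Under $z\mapsto z+1$, the functions $\Gamma(1+pz)/\Gamma(1+z)$ and $\Gamma_p(pz)$ are multiplied by $p\prod_{j=1}^{p-1}(pz+j)$ and $-\prod_{j=1}^{p-1}(pz+j)$, respectively. Since $\sum e_l\alpha_l=\sum e_l\beta_l=0$, it follows that $P(px,py)/P(x,y)$ and $\gamma(x,y)$ have the same shift quotients. This is \eqref{gy} and \eqref{gx}.

These two relations reduce \eqref{Pfrob} to the case $(x,k)=(\frac12,0)$. By \eqref{gam},
\[
\Gamma_p(\tfrac p2)^2=\frac{\Gamma_p(\frac p2)}{\Gamma_p(-\frac p2)}=-\eps(\tfrac12)_h^2,\qquad
\Gamma_p(p)=-(p-1)!=-4^h(\tfrac12)_h\,h!.
\]
Hence $\gamma(\frac12,0)=c^h\bigl(\Gamma_p(\frac p2)^2/\Gamma_p(p)\bigr)^{2d-3}=\eps u(h)$, which agrees with \eqref{Pzero}.
\end{proof}

Grouping the terms of \eqref{finite} in blocks of length $p$ leads to the operator
\[
\cB\theta(x,y)=p^{d-1}\gamma(x,y)\sum_{j=0}^{p-1}(-1)^j\theta(X,Y+j)\prod_{i=0}^{j-1}\frac ab(X,Y+i).
\]
Put $R=b\,(\cB f-f)$. Angle brackets will denote rings of power series whose coefficients tend to zero.

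\begin{lemma}\label{div}
We have $R\in\Zp\langle x,y\rangle$, and
\[
R=b\,\nabla\Phi+T
\]
with $\Phi,T\in\Zp\langle x,y\rangle$ and $\deg_yT<d$. The coefficients of $\Phi$ of total degree $j$ have valuation at least $w(j+d-1)$.
\end{lemma}

\begin{proof}
We have $\prod_{i=0}^{p-1}b(X,Y+i)=p^d\,b(x,y)\,U$, where $U\in\Zp[X,Y]$ has unit constant term. Therefore
\begin{gather*}
R+2y+1=\frac{\gamma}{pU}\sum_{j=0}^{p-1}(-1)^jN_j,\\
N_j=(2Y+2j+1)\prod_{0\le i<j}a(X,Y+i)\prod_{j<i<p}b(X,Y+i).
\end{gather*}
Each $N_j$ is divisible in $\Zp[X,Y]$ by a linear form in $p$, $X$ and $Y$. For $d=3$ take $Y+p+2X$ if $j<p-1$ and $Y-2X$ if $j=p-1$. For $d=5$ take $Y+\frac p2+X$, $2Y+p$ or $Y+\frac p2-X$ according as $j<h$, $j=h$ or $j>h$. Hence $R\in\cH+x\cH+y\cH$. So $R\in\Zp\langle x,y\rangle$, and its coefficients of total degree $j\ge1$ have valuation at least $w(j-1)$.

The polynomials $a,b\in\Zp[x,y]$ have total degree $d$ and are monic of degree $d$ in $y$. Thus $b\nabla(x^iy^j)$ is $2x^iy^{j+d}$ plus terms of total degree at most $i+j+d$ and of lower degree in $y$. Since $2$ is a unit, induction on the degree in $y$ writes each monomial of total degree $j$ as $b\nabla\theta+t$, where $\theta,t\in\Zp[x,y]$, $\deg\theta\le j-d$ and $\deg_yt<d$. Now sum over the monomials of $R$. A coefficient of $\Phi$ of degree $j$ involves only coefficients of $R$ of degree at least $j+d$.
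\end{proof}

\begin{lemma}\label{key}
We have $T=0$, that is,
\begin{equation}\label{cob}
\nabla\Phi=\cB f-f.
\end{equation}
The series $\Phi(x,y)$ is even in $y$ and $\Phi(0,y)=0$. For integers $k\ge0$,
\begin{equation}\label{interp}
\Phi(k,0)=c^{-k}\binom{2k}{k}^{2d-3}\bigl(p^{d-1}Z(pk)-Z(k)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We solve \eqref{cob} explicitly when $x=k$ is a nonnegative integer. Define rational functions of $y$ by
\[
\psi_0=y^{1-d},\qquad\psi_{k+1}=\frac{\psi_k-g(k,y)}{\rho(k,y)},\qquad\Pi_k=\prod_{i=0}^{k-1}\rho(i,y).
\]
Let $\nabla_k$ be $\nabla$ at $x=k$. One checks directly that $\nabla_0\psi_0=f(0,y)$. By \eqref{quot}, $\nabla_k(\rho(k,y)\theta)=\rho(k,y)\nabla_{k+1}\theta$. So Lemma~\ref{wz} gives $\nabla_k\psi_k=f(k,y)$ for all $k$, by induction.

By \eqref{gx}, $\gamma(k,y)=\Pi_{pk}(py)/\Pi_k(y)$. Hence
\[
\chi_k(y):=p^{d-1}\gamma(k,y)\,\psi_{pk}(py)-\psi_k(y)
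\]
is a rational function. Substitute $f(pk,\cdot)=\nabla_{pk}\psi_{pk}$ into $\cB f(k,y)$. The sum telescopes, and \eqref{gy} yields
\begin{equation}\label{chi}
a(k,y)\chi_k(y+1)+b(k,y)\chi_k(y)=R(k,y).
\end{equation}
Next, $\Pi_k\psi_k=y^{1-d}-\sum_{i<k}\Pi_i\,g(i,y)$. The terms $y^{1-d}$ cancel in $\chi_k$, leaving
\begin{equation}\label{chi2}
\Pi_k(y)\chi_k(y)=\sum_{i=0}^{k-1}\Pi_i(y)g(i,y)-p^{d-1}\sum_{i=0}^{pk-1}\Pi_i(py)g(i,py).
\end{equation}
In view of \eqref{zero}, this shows that $\chi_k$ is regular at $y=0$.

We claim that $\chi_k$ has no pole in the closed unit disc of $\overline{\mathbb Q}_p$. Otherwise the disc contains a string of poles $y_0,y_0+1,\dots,y_1$ such that $y_0-1$ and $y_1+1$ are not poles. As $R(k,y)$ is regular on the disc, \eqref{chi} forces $a(k,y_0-1)=b(k,y_1)=0$. This means that
\begin{align*}
y_0&\in\{-k,\,2k+1\},&y_1&\in\{k,\,-2k-1\}&&(d=3),\\
y_0&\in\{-k,\,k+\tfrac12\},&y_1&\in\{k,\,-k-\tfrac12\}&&(d=5).
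\end{align*}
Since $y_1\ge y_0$, we must have $y_0=-k$ and $y_1=k$. Then the string contains $0$, a contradiction. Thus $\chi_k\in\Qp\langle y\rangle$.

The series $\theta=\chi_k-\Phi(k,y)$ satisfies
\[
a(k,y)\theta(y+1)+b(k,y)\theta(y)=T(k,y).
\]
Suppose $\theta\ne0$. Scale the equation so that $\theta$ has coefficients in $\Zp$ and nonzero reduction $\bar\theta$ modulo $p$. The left side then reduces to a polynomial of degree $d+\deg\bar\theta$, whereas $\deg_yT<d$. This is impossible, so $\Phi(k,y)=\chi_k(y)$ and $T(k,y)=0$.

A nonzero element of $\Qp\langle x\rangle$ has only finitely many zeros in $\Zp$. Hence $T=0$. For the same reason $\Phi$ is even in $y$, since each $\chi_k$ is even by \eqref{chi2}. Also $\Phi(0,y)=\chi_0=0$. Finally, \eqref{zero} shows that $\Pi_k(0)=c^k\binom{2k}{k}^{3-2d}$ and that $-\Pi_{j-1}(0)g(j-1,0)$ is the $j$th term of $Z$. So \eqref{interp} is \eqref{chi2} at $y=0$.
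\end{proof}

\begin{proof}[Proof of Theorems \textup{\ref{main}} and \textup{\ref{main2}}]
Put $\Phi_p(x)=\Phi(x,0)$. Lemmas~\ref{div} and~\ref{key} give the bounds on its coefficients and the values \eqref{int3} and \eqref{int5}. These values determine it.

Let $x=m/2$ and $k\in\mathbb Z_{\ge0}$. Multiply \eqref{cob} at $(x,k)$ by $P(x,k)$. By \eqref{quot} and \eqref{Pfrob}, the result is
\[
P(x,k)\Phi(x,k)-P(x,k+1)\Phi(x,k+1)=\frac1{\eps p^{d-2}}\sum_{j=0}^{p-1}F(px,pk+j)-F(x,k).
\]
Summing over $k$ and applying \eqref{finite}, we obtain
\[
\frac1{\eps p^{d-2}}\,S\Bigl(\frac{mp-1}2\Bigr)-S\Bigl(\frac{m-1}2\Bigr)=2^{d-2}P(x,0)\Phi_p(x).
\]
By \eqref{Pzero}, this is \eqref{id3} for $d=3$ and \eqref{id5} for $d=5$.

It remains to compute the first coefficients. Let $\Lambda=(\log\Gamma_p)'$, so that
\begin{equation}\label{Lam}
\Lambda(Y+p)-\Lambda(Y)=\sum_{j=1}^{p-1}\frac1{Y+j}.
\end{equation}
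For a suitable constant $\eta_0$, the series
\[
\eta(Y)=\eta_0+\Lambda(Y/2)-\Lambda(Y)=\eta_0+\sum_{j\ge3\ \mathrm{odd}}(1-2^{1-j})\zeta_p(j)Y^{j-1}
\]
satisfies
\begin{equation}\label{eta}
\eta(Y)+\eta(Y+p)=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{Y+j}.
\end{equation}
Indeed, by \eqref{Lam} the difference of the two sides has period $p$ in $Y$, so it is constant. Similarly, $\theta(y)+\theta(y+1)=0$ has no nonzero solution in $\Qp\langle y\rangle$.

Put $\sigma=(y-x)^2/(y-2x)$ for $d=3$ and $\sigma=(y-x)^4$ for $d=5$. Set
\[
\Theta=\sigma\Phi,\qquad f^*=\sigma f,\qquad\tau=\frac ab\cdot\frac{\sigma(x,y)}{\sigma(x,y+1)}.
\]
Since $\sigma$ is homogeneous, \eqref{cob} becomes
\begin{multline}\label{Theta}
\Theta(x,y)+\tau(x,y)\Theta(x,y+1)\\
=p^{\delta}\gamma(x,y)\sum_{j=0}^{p-1}(-1)^jf^*(X,Y+j)\prod_{i=0}^{j-1}\tau(X,Y+i)-f^*(x,y),
\end{multline}
where $\delta=1$ for $d=3$ and $\delta=0$ for $d=5$. We expand in powers of $x$ over the fraction field of $\Qp\langle y\rangle$, recalling that $\Phi=O(x)$.

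\smallskip
\emph{The case $d=3$.} Here $\sigma=y+O(x^2)$ and
\[
\tau=\frac{(y+1+x)^2(y+1-2x)}{(y+1-x)^2(y+1+2x)}=1+O(x^3),\qquad
f^*=\frac1{y-2x}+\frac1{y+1+2x}.
\]
Each $s_j$ in \eqref{logg} is odd in $X$ and has no term linear in $X$, so $\gamma=1+O(x^3)$. Modulo $x^3$, the right side of \eqref{Theta} is therefore
\[
p\sum_{j=1}^{p-1}(-1)^j\Bigl(\frac1{Y+j-2X}-\frac1{Y+j+2X}\Bigr)\equiv4pX\sum_{j=1}^{p-1}\frac{(-1)^j}{(Y+j)^2}.
\]
Comparison with the derivative of \eqref{eta} gives $y\Phi\equiv4pX\eta'(Y)$, that is,
\begin{equation}\label{first}
\Phi(x,y)\equiv p^2X\bigl(6\zeta_p(3)+15\zeta_p(5)Y^2+O(Y^4)\bigr)\pmod{x^3}.
\end{equation}
On the line $y=2x$ we have $a=0$ and $f=x^{-2}$, and only the term $j=0$ of $\cB f$ survives. So \eqref{cob} gives $\Phi(x,2x)=(\gamma(x,2x)-1)/x^2$, where
\[
\gamma(x,2x)=\frac{\Gamma_p(3X)^2}{\Gamma_p(4X)\Gamma_p(2X)}
=1+6\zeta_p(3)X^3+114\zeta_p(5)X^5+18\zeta_p(3)^2X^6+O(X^7).
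\]
As $\Phi$ is even in $y$, \eqref{first} implies
\[
\Phi(x,0)=\Phi(x,2x)-60\zeta_p(5)p^2X^3+O(x^5).
\]
This proves \eqref{exp3}.

\smallskip
\emph{The case $d=5$.} Here
\[
\tau=1+\frac{8x}{y+1}-\frac{2x}{y+\frac12}+O(x^2),\qquad f^*=1+\tau-\frac{8x}{y+1}+O(x^2).
\]
The part $1+\tau$ of $f^*$ telescopes in \eqref{Theta}. By \eqref{gy}, its contribution to the right side is $\gamma(x,y)-1+\tau(x,y)(\gamma(x,y+1)-1)$. Hence $\Theta^*=\Theta-\gamma+1$, which is $O(x)$, satisfies
\[
\Theta^*(x,y)+\Theta^*(x,y+1)\equiv-8X\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{Y+j}\pmod{x^2}.
\]
Thus $y^4\Phi\equiv\gamma-1-8X\eta(Y)\pmod{x^2}$. The coefficient of $X$ in $s_j$ is $j(10-2^{j+1})Y^{j-1}$, so
\[
y^4\Phi\equiv X\Bigl(\ell-8\eta_0+\sum_{j\ge3\ \mathrm{odd}}(2^{j+1}-18+2^{4-j})\zeta_p(j)Y^{j-1}\Bigr)\pmod{x^2}.
\]
The coefficient of $xy^4$ is $\tilde\phi_1=\frac{93}2\zeta_p(5)p^5$.
\end{proof}

\section{Proof of the corollaries}\label{s3}

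From $v(i!)\le(i-1)/(p-1)$ and the first few values of $v(i!)$, we find that $w(5)\ge4$ and $w(7)\ge5$ for all odd $p$. Likewise $w(6)\ge5$ for $p=5$, $w(6)\ge6$ for $p\ge7$, and $w(7)\ge7$ for $p\ge11$. Note also that
\[
v\Bigl(u\Bigl(\frac{m-1}2\Bigr)\Bigr)=3v\Bigl(\binom{m-1}{(m-1)/2}\Bigr),
\]
and the same holds for $\tilde u$ with $7$ in place of $3$. By Lucas' theorem, this binomial coefficient is prime to $p$ when $m$ is a power of $p$.

\begin{proof}[Proof of Corollary \textup{\ref{cor1}}]
We have $\phi_2=0$ and $v(\phi_j)\ge w(5)\ge4$ for $j\ge3$. Hence
\begin{equation}\label{lead}
\Phi_p(x)/x\equiv6\zeta_p(3)p^3\pmod{p^4}\qquad(0\ne x\in\Zp).
\end{equation}
By \eqref{zeta}, $6\zeta_p(3)$ lies in $\Zp$, and it is a unit exactly when $p=3$ or $p\nmid B_{p-3}$. The assertion on $v(\Delta)$ now follows from \eqref{id3}, and $m=p^{r-1}$ gives \eqref{K3}. For $p\ge11$ we have $v(\phi_j)\ge7$ when $j\ge5$, so \eqref{exp3} gives the congruence modulo $M^8$.

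By \eqref{K3}, the left side of \eqref{sun} does not depend on $r$ modulo $p^6$. For $r=1$ it equals $5+\frac14\Phi_p(\frac12)$. Since $w(7)\ge5$ and $3\zeta_p(3)\in\Zp$, this is
\[
5+\tfrac34\zeta_p(3)p^3+\tfrac{27}{16}\zeta_p(5)p^5\pmod{p^5}.
\]
On the other hand, \eqref{Lam} at $Y=0$ and \eqref{zeta} give
\[
-pH_{p-1}=\sum_{j\ge3\ \mathrm{odd}}\zeta_p(j)p^j\equiv\zeta_p(3)p^3+\zeta_p(5)p^5\pmod{p^5}.
\]
So the two sides of \eqref{sun} differ by $\frac{15}{16}\zeta_p(5)p^5$ modulo $p^5$. As $15\zeta_p(5)\in\Zp$ for every odd $p$, we are done.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor2}}]
Take $d=3$, $m=2N-1$ and $x=m/2$. By \eqref{id3}, \eqref{Pzero} and \eqref{lead},
\[
\frac{S(X-\frac12)-\eps p\,S(N-1)}{(pN)^3u(N)}=128\eps p^{-2}\Phi_p(x)\equiv0\pmod p.
\]
By \eqref{Pzero} and \eqref{Pfrob}, $(X+\frac12)^3u(X+\frac12)=\eps\gamma(x,0)(pN)^3u(N)$. Hence
\[
\frac{S(pN-1)-S(X-\frac12)}{(pN)^3u(N)}
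=\eps\gamma(x,0)\sum_{i=0}^{h-1}\frac{(42X+42i+26)\,(X+1)_i^3}{64^i\,(X+\frac12)_{i+1}^3}.
\]
The denominators on the right are units and $\gamma\equiv1\pmod p$. So the quotient in the corollary is $p$-integral, and its residue modulo $p$ is independent of $N$. At $N=1$ the residue is $-512E_{p-3}$, by the theorem \eqref{hm} of Hu and Mao. For $N=p^{r-1}$ we have $u(N)\equiv u(1)=\frac1{512}\pmod p$, which gives the first conjecture of Li and Wang in the statement. The second follows from it by induction on $r$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor3}}]
By \eqref{id5}, we must compare $v(\tilde\Phi_p(x)/x)$ with $5$ at $x=m/2$.

Let $p\ge7$. Then $v(\tilde\phi_j)\ge6$ for $j\ge2$, and $\tilde\phi_1\equiv\frac{93}{10}B_{p-5}\,p^5\pmod{p^6}$ by \eqref{zeta}. This gives the inequality and the criterion for equality.

Let $p=5$. Then $v(\tilde\phi_1)=4$ and $v(\tilde\phi_j)\ge5$ for $j\ge2$, so the valuation is exactly $4$.

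Let $p=3$. Then $v(\tilde\phi_1)=5$ and $v(\tilde\phi_j)\ge w(7)\ge5$ for $j\ge3$. Since
\[
\tilde S(1)+27\,\tilde S(0)=3^8\cdot35/2^{13},
\]
the case $m=1$ of \eqref{id5} shows that $v(\tilde\Phi_3(\frac12))=5$. Hence $v(\tilde\phi_2)\ge5$ as well, and the inequality follows for all $m$.
\end{proof}

\section{Concluding remarks}\label{s4}

The two theorems account for the exponents $4r$ and $8r$. The factors in front of $\Phi_p$ and $\tilde\Phi_p$ supply only $m^3$ and $m^7$. The last factor $m$ is there because both series vanish at $x=0$, where the sums in \eqref{int3} and \eqref{int5} are empty. The exceptional behaviour of $p=5$ noticed in \cite{oz} comes from $v(\zeta_5(5))=-1$. For example,
\[
S(2)-25=-\frac{5^4\cdot66797}{2^{21}},\qquad\tilde S(2)-125=-\frac{5^7\cdot13630421}{2^{33}}.
\]

Corollary~\ref{cor1} gives the exact valuation of $\Delta$ unless $p$ is a Wolstenholme prime, that is, $p>3$ and $p\mid B_{p-3}$. For such a prime, Theorem~\ref{main} shows that the two sides of \eqref{K3} differ by a number of valuation $4r+v(\zeta_p(3))$ for all large $r$, provided that $\zeta_p(3)\ne0$. We do not know that this value is nonzero for every $p$. Nor do we have a closed form for the general coefficient of $\Phi_p$; it is natural to expect $p$-adic multiple zeta values.

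Our argument needs a WZ pair whose second direction is a series at $-1$. This is what makes the division in Lemma~\ref{div} integral at every odd prime. It would be interesting to prove identities like \eqref{id3} for the Ramanujan-type series for which no such pair is known.

\end{document}
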